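\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\CC}{\mathcal{C}}

\title[Strong ergodicity without spectral gap]{Strongly ergodic algebraic actions without spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable group act by automorphisms on a compact abelian group $X$. We prove that the action can be strongly ergodic without having a spectral gap. In fact, for every $k\ge 1$, the free group of rank two has such an action for which $X^k$ is strongly ergodic and $X^{k+1}$ is not. We deduce that there is a finitely generated, residually finite group with the Haagerup Property which is inner amenable, although its von Neumann algebra is a factor without Property~Gamma.
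\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group with a measure-preserving action on a probability space $(X,\mu)$. The action is {\it strongly ergodic} if $\mu(E_n)(1-\mu(E_n))\to 0$ whenever the measurable sets $E_n$ satisfy $\mu(\gamma E_n\triangle E_n)\to 0$ for all $\gamma\in\Gamma$. It has a {\it spectral gap} if the space $L^2_0(X)$ of functions with zero integral has no almost invariant vectors. Both notions are surveyed in \cite{Bek}. A spectral gap forces strong ergodicity. K.~Schmidt \cite[Example~2.7]{Sch} found that the converse fails, and further counterexamples appear in \cite{HK,AE}.

Our subject is the case of {\it algebraic actions}. Here $X=\hat{A}$ is the Pontryagin dual of a countable $\Gamma$-module $A$, with its Haar measure. The Fourier transform identifies $L^2_0(X)$ with $\ell^2(A-\{0\})$, so there is a spectral gap exactly when $A-\{0\}$ carries no invariant mean. Does the same criterion decide strong ergodicity? I.~Chifan and A.~Ioana \cite[\S 4.3]{CI} raised the problem of finding classes of actions for which the two notions agree, and for algebraic actions the known results are positive. A.~Kechris and T.~Tsankov \cite{KT} proved the equivalence for generalized Bernoulli shifts, which covers permutation modules. B.~Bekka and Y.~Guivarc'h \cite[Corollary~2]{BG} proved it for affine actions on tori and nilmanifolds, and Bekka and C.~Francini \cite[Corollary~4]{BF} for affine actions on solenoids. It also holds for translation actions on all compact groups, by M.~Ab\'ert and G.~Elek \cite[Proposition~3.1]{AE}. As far as we know, the question for general algebraic actions had remained open. We answer it in the negative.

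Throughout, $F$ denotes the free group of rank two.

\begin{thm}\label{mainintro}
Let $K$ be a finite field with at least three elements, and let $k\in\{1,2,\dots,\infty\}$. There is a cyclic $K[F]$-module $A$ such that the action of $F$ on $X=\hat{A}$ is essentially free and satisfies
\begin{itemize}
\item[(G)] it has no spectral gap;
\item[(S)] for an integer $j\ge 1$, the diagonal action on $X^j$ is strongly ergodic if and only if $j\le k$.
\end{itemize}
\end{thm}

Since $A$ is cyclic, $X$ is a closed shift-invariant subgroup of $K^F$. For every prime $p$, a suitable choice of $K$ makes $X$ isomorphic to $(\Z/p\Z)^{\mathbf{N}}$ as a compact group.

If the square of an action is ergodic, then so are all its powers. Condition (S) shows that no fixed power plays this role for strong ergodicity. For $2\le k<\infty$ we know of no earlier example of this, even among actions that are not algebraic.

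\begin{cor}\label{coq}
Let $\Gamma$ be a countable group that maps onto $F$. For every $k\in\{1,2,\dots,\infty\}$, it has an essentially free algebraic action satisfying (G) and (S).
\end{cor}

This applies for instance to closed orientable surface groups of genus at least two, and to non-abelian right-angled Artin groups.

Next, let $G$ be a countable group that is ICC, meaning that its non-trivial conjugacy classes are infinite. It is {\it inner amenable} if $G-\{1\}$ carries a conjugation-invariant mean. The factor $L(G)$ has {\it Property Gamma} if it contains a sequence of unitaries of trace zero that asymptotically commute with every element, in the $2$-norm. E.~Effros \cite{Eff} showed that Property Gamma implies inner amenability, and asked about the converse. S.~Vaes \cite{Vae} gave a counterexample, which contains $\SL_3(\Z)$, and H.~Li \cite{Li} recently refined that construction to make it finitely generated. The semidirect products $F\ltimes A$ give counterexamples of a different kind. To our knowledge they are the first ones with the {\it Haagerup Property}, that is, on which the constant function $1$ is a pointwise limit of positive definite functions vanishing at infinity.

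\begin{cor}\label{coe}
There is an inner amenable ICC group $G$ such that $L(G)$ does not have Property Gamma, and such that $G$ is generated by three elements, is abelian-by-free, is residually finite and has the Haagerup Property.
\end{cor}

The phenomenon also occurs at the other extreme, in the presence of relative Property~T (see \cite{BHV} for this notion).

\begin{cor}\label{cot}
There are a finitely generated free group $\Gamma$ and a countable $\Gamma$-module $A'$ such that the pair $(\Gamma\ltimes A',A')$ has Property~T, while the action on the dual of $A'$ is strongly ergodic and has no spectral gap.
\end{cor}

\begin{rem}
The actions in Theorem \ref{mainintro} are weakly mixing, but they cannot be made mixing. In a mixing algebraic action the non-zero elements of $A$ have finite stabilizers, so there is a spectral gap as soon as the acting group is not amenable.
\end{rem}

\medskip

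The proof of strong ergodicity uses an idea of Vaes \cite{Vae}: if a Kazhdan group acts on a product of large finite vector spaces, its invariant functions may only see a summable family of rare events. We place such vector spaces along long segments in Schreier graphs of $F$. These segments destroy the spectral gap. In the power $X^{k+1}$, a segment carries enough vectors to form determinants, and these destroy strong ergodicity. Section~\ref{modules} defines the modules and lists their properties in Theorem \ref{main}, of which Theorem \ref{mainintro} is a part. The proofs are in Section~\ref{proofs}.

\section{A family of modules over the free group}\label{modules}

Fix $K$ and $k$ as in Theorem \ref{mainintro}. Let $q\ge 3$ be the cardinality of $K$, and let $\zeta$ generate $K^\times$. For $n\ge 1$, put $k_n=k$ if $k$ is finite and $k_n=n$ otherwise, and set
$$\ell_n=45\,k_nn,\qquad m_n=\ell_n+n,\qquad d_n=(k_n+1)\ell_n.$$
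The sequence $(d_n)$ is strictly increasing, and
\begin{equation}\label{room}
d_n-k_nm_n=44\,k_nn\ge n.
\end{equation}
(The number $45$ only serves to keep the number of generators down to two.)

We start with the Schreier graphs. Let $a,t$ be a basis of $F$. The {\it height} is the homomorphism $\eta:F\to\Z$ with $\eta(a)=0$ and $\eta(t)=1$. Its kernel is freely generated by the elements $a_i=t^{-i}at^i$, $i\in\Z$. Put
$$J_0=2\Z,\qquad J_n=\{0,1,\dots,m_n+43\}\quad (n\ge 1),$$
and for $n\ge 0$ and $h\in\Z$ put
$$H_n=\langle a_i:i\in J_n\rangle,\qquad \Omega_n=F/H_n,\qquad \omega_{n,h}=t^hH_n.$$
Let $\Omega$ be the disjoint union of the $\Omega_n$. The height is well defined on $\Omega$, and $t$ raises it by one. The Schreier graph of $\Omega_n$ consists of the {\it line} $(\omega_{n,h})_{h\in\Z}$, whose edges are labelled $t$, of a loop labelled $a$ at $\omega_{n,h}$ for each $h\in J_n$, and of disjoint trees attached to the other vertices of the line.

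The stabilizer of $\omega_{n,h}$ is generated by the $a_i$ with $i+h\in J_n$. So every point of $\Omega$ has a unique {\it normal form} $w\,\omega_{n,h}$, where $w$ is a reduced word in the letters $a_i^{\pm1}$ which is either empty or ends with a letter $a_i^{\pm 1}$ such that $i+h\notin J_n$. The subgroup
$$L=\langle a_0,\dots,a_{44}\rangle$$
fixes every point of
$$P=\bigsqcup_{n\ge 1}P_n,\qquad\text{where}\quad P_n=\{\omega_{n,h}:0\le h<m_n\}.$$

We next define the finite vector spaces. Let $R=\Z\langle\alpha,\beta\rangle$ be the free unital ring on two generators. Index the rows and columns of $45\times 45$ matrices by $\Z/45\Z$. Let $\Lambda=\EL_{45}(R)$ be the group generated by the elementary matrices $e_{i,j}(r)$, for $i\neq j$ and $r\in R$. Let $\tau$ be the permutation matrix such that $\tau^{-1}e_{i,j}(r)\tau=e_{i+1,j+1}(r)$. Define $\rho:F\to\GL_{45}(R)$ by
$$\rho(a)=e_{0,1}(1)\,e_{3,4}(1)\,e_{9,10}(\alpha)\,e_{21,22}(\beta),\qquad \rho(t)=\tau.$$
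Let $R_n$ be the ring of square matrices of size $d_n/45$ over $K$. Map $R$ to $R_n$ by sending $\alpha$ to the permutation matrix of a full cycle and $\beta$ to $\mathrm{diag}(\zeta,0,\dots,0)$. Composing with $\rho$, we get a representation $\rho_n$ of $F$ on $V_n=K^{d_n}$. It takes values in $\SL(V_n)$, because $\rho_n(a)$ is a product of unipotent matrices and $\rho_n(t)$ is a permutation matrix of odd order.

We can now assemble the module. Write $\delta_\omega$ for the basis vectors of the permutation module $K[\Omega_n]$. For $n\ge 1$, let $F$ act diagonally on $B_n=K[\Omega_n]\otimes V_n$, and choose a non-zero $b_n\in\delta_{\omega_{n,0}}\otimes V_n$. Put $B=\bigoplus_{n\ge 1}B_n$, and define $c:\Omega_0\to B$ by
$$c(\omega_{0,h})=b_n\quad\text{if $h$ is an odd multiple of $2^n$, $n\ge 1$,}$$
and $c=0$ at all other points. Let
$$A=K[\Omega_0]\oplus B$$
as a vector space, and extend the action of the generators from $B$ to $A$ by
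\begin{equation}\label{action}
a\cdot\delta_\omega=\delta_{a\omega}+c(\omega),\qquad t\cdot\delta_\omega=\delta_{t\omega}\qquad(\omega\in\Omega_0).
\end{equation}
Both maps are invertible on $B$ and on $A/B$, hence on $A$. So $A$ is a $K[F]$-module, and $A/B$ is the permutation module $K[\Omega_0]$. We write $\delta=\delta_{\omega_{0,0}}$.

Every $u\in A$ has a finite {\it support} $\Supp(u)\subset\Omega$. The support of an element of $A^j$ is the union of the supports of its coordinates. Using a non-trivial additive character of $K$, we identify $X=\hat{A}$ with the space of $K$-linear forms on $A$, with the action $(gx)(u)=x(g^{-1}u)$.

\begin{thm}\label{main}
The module $A$ has the following properties.
\begin{itemize}
\item[(C)] It is generated by $\delta$.
\item[(E)] The action of $F$ on $X$ is essentially free, and all its finite powers are ergodic.
\item[(G)] This action has no spectral gap.
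\item[(S1)] The action on $X^j$ is strongly ergodic for every integer $1\le j\le k$.
\item[(S2)] The action on $X^j$ is not strongly ergodic if $j>k$.
\item[(R)] The group $F\ltimes A$ is residually finite.
\item[(H)] The group $F\ltimes A$ has the Haagerup Property.
\end{itemize}
\end{thm}

\begin{rem}
The proofs of (G), (S1) and (S2) also apply to the submodule $B$. The dual of $B$ is a generalized Bernoulli shift, twisted by linear maps of the finite alphabets. So the theorem of \cite{KT} does not extend to such twisted shifts. The purpose of $\Omega_0$ and $c$ is to make the module finitely generated. We do not know whether Theorem \ref{mainintro} holds with a finitely presented module.
\end{rem}

\section{Proofs of the results}\label{proofs}

We begin with five lemmas, of which the first three are general facts. Theorem \ref{main} and the corollaries come afterwards.

\begin{lem}\label{mean}
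Let a countable group $\Gamma$ act on sets $Y$ and $Y'$.
\begin{enumerate}
\item If $Y$ has no invariant mean, then every sequence $(\xi_n)$ in $\ell^2(Y)$ such that $\|\gamma\xi_n-\xi_n\|\to 0$ for all $\gamma\in\Gamma$ tends to zero.
\item Let $\sigma$ be an equivariant map from $Y$ to the non-empty finite subsets of $Y'$. If $Y$ has an invariant mean, then so does $Y'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise $\|\xi_n\|$ is bounded below along a subsequence. A weak-star cluster point of the corresponding probability measures $|\xi_n|^2/\|\xi_n\|^2$ is an invariant mean.

(2) Assign to $E\subset Y'$ the mean of the function $y\mapsto|\sigma(y)\cap E|/|\sigma(y)|$.
\end{proof}

\begin{lem}\label{four}
Let $\Gamma$ act strongly ergodically on a probability space $(Y,\mu)$. Let $(f_n)$ be bounded in $L^4(Y)$, with $\int f_n\,d\mu=0$ and $\|f_n\circ\gamma-f_n\|_2\to 0$ for all $\gamma\in\Gamma$. Then $\|f_n\|_2\to 0$.
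\end{lem}
\begin{proof}
We can suppose that $f_n$ is real. By strong ergodicity, for every $\eps>0$ there are a finite set $S\subset\Gamma$ and $\kappa>0$ such that, for all measurable $E$,
$$\mu(E)(1-\mu(E))\le\eps+\kappa\sum_{\gamma\in S}\mu(\gamma^{-1} E\triangle E).$$
Fix $T>0$ and let $f_n^T$ be the truncation of $f_n$ to $[-T,T]$. Take $E=\{f_n>s\}$ and integrate over $s\in[-T,T]$. This gives
$$\frac12\iint|f_n^T(y)-f_n^T(y')|\,d\mu(y)d\mu(y')\le 2T\eps+\kappa\sum_{\gamma\in S}\|f_n\circ\gamma-f_n\|_1.$$
As $\eps$ is arbitrary, the left-hand side tends to zero, and so does the variance of $f_n^T$. Finally $\|f_n-f_n^T\|_2\le\|f_n\|_4^2/T$, which is uniformly small for large $T$. So the variance of $f_n$ tends to zero.
\end{proof}

The next lemma is the linear version of a classical argument of M.~Hall \cite{Hal}.

\begin{lem}\label{hall}
Every non-zero element of a finitely presented $K[F]$-module survives in some finite quotient module.
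\end{lem}
\begin{proof}
Let $D$ be the module, with generators $u_1,\dots,u_m$, and let $u\in D$ be non-zero. Choose $r$ such that the defining relations, and some expression of $u$, only involve elements of $F$ of length at most $r$. Let $W$ be the finite vector space spanned by the $gu_i$ with $|g|\le r$. For $s\in\{a,t\}$, extend the linear isomorphism $s:W\cap s^{-1}W\to sW\cap W$ to an automorphism of $W$. This defines an action $*$ of $F$ on $W$. By induction on the length, $g*u_i=gu_i$ for $|g|\le r$. So the $u_i$ satisfy the defining relations in $(W,*)$, and the resulting homomorphism $D\to(W,*)$ maps $u$ to $u$.
\end{proof}

We return to the notation of Section \ref{modules}. Obtaining the groups $\SL_d(K)$, with $d$ unbounded, from one elementary group over a free ring is an idea of M.~Kassabov \cite{Kas}. The choice of $\rho(a)$ imitates the two-generator embedding trick of \cite{NN}.

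\begin{lem}\label{dense}
We have $\rho(L)=\Lambda$, and the image of $\Lambda$ in the compact group $Q=\prod_{n\ge 1}\SL(V_n)$ is dense.
\end{lem}
\begin{proof}
Let $U=\{0,3,9,21\}$ and $(r_0,r_3,r_9,r_{21})=(1,1,\alpha,\beta)$, so that
$$\rho(a_i)=\prod_{u\in U}e_{u+i,u+i+1}(r_u).$$
Two matrices $e_{i,i+1}(r)$ and $e_{j,j+1}(r')$ commute unless $j-i=\pm1$ in $\Z/45\Z$. In particular, the four factors of $\rho(a_i)$ commute.

Fix $u\in\{3,9,21\}$. The factor of $\rho(a_0)$ indexed by $u'\in U$ commutes with the factor of $\rho(a_{u+1})$ indexed by $u''\in U$ unless $u''+u+1-u'=\pm 1$. Reduction modulo $3$ excludes the minus sign, so this equation reads $u'-u''=u$. The twelve non-zero differences $\pm3,\pm6,\pm9,\pm12,\pm18,\pm21$ of $U$ are distinct modulo $45$. Hence $(u',u'')=(u,0)$, and
$$[\rho(a_0),\rho(a_{u+1})]=[e_{u,u+1}(r_u),e_{u+1,u+2}(1)]=e_{u,u+2}(r_u).$$
Since $\tau^{45}=1$, the group $\rho(L)$ is normalized by $\tau$. It therefore contains $e_{i,i+2}(r)$ for all $i$ and all $r\in\{1,\alpha,\beta\}$. Now $2$ generates $\Z/45\Z$, and $[e_{i,j}(r),e_{j,l}(r')]=e_{i,l}(rr')$ for distinct $i,j,l$. So $\rho(L)$ contains every $e_{i,j}(r)$, first for $r\in\{1,\alpha,\beta\}$ and then for all $r\in R$.

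The image of $R$ in $R_n$ contains $\mathrm{diag}(\lambda,0,\dots,0)$ for every $\lambda\in K$, as well as the cyclic permutation matrix, so it is all of $R_n$. The $R_n$ are simple rings of distinct cardinalities, so the kernels are distinct maximal ideals. By the Chinese remainder theorem, $R$ maps onto $R_1\times\dots\times R_n$. Thus $\Lambda$ maps onto $\EL_{45}(R_1)\times\dots\times\EL_{45}(R_n)$. Finally $\EL_{45}(R_n)=\SL(V_n)$: it contains the elementary matrices over $K$ whose two indices lie in different blocks, and the other elementary matrices are commutators of these.
\end{proof}

Let $C$ be the set of elements of $A$ supported in $P$. It is an $L$-submodule, isomorphic to $\bigoplus_{n\ge 1}V_n^{m_n}$, on which $L$ acts through $\rho$.

\begin{lem}\label{outside}
For every $j\ge 1$, there is no $L$-invariant mean on $A^j-C^j$.
\end{lem}
\begin{proof}
We first show that every $L$-invariant mean $m$ on $\Omega$ satisfies $m(P)=1$. Let $0\le i\le 44$. Let $E_i$ be the set of points whose normal form $w\,\omega_{n,h}$ is such that either $w$ begins with $a_i^{\pm1}$, or $w$ is empty and $i+h\in J_n$. If $w\,\omega_{n,h}\notin E_i$, then $a_i^rw\,\omega_{n,h}$ is again a normal form, from which $r\in\Z$ can be read. So the translates $a_i^r(\Omega-E_i)$ are pairwise disjoint, and $m(E_i)=1$. A point lies in $E_0\cap\dots\cap E_{44}$ if and only if $w$ is empty and $\{h,\dots,h+44\}\subset J_n$, that is, if and only if it lies in $P$. Hence $m(P)=1$. In particular $\Omega-P$ has no $L$-invariant mean.

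For $u\in A^j-C^j$, put
$$\sigma(u)=\begin{cases}\Supp(u)\cap\Omega_0&\text{if }u\notin B^j,\\ \Supp(u)-P&\text{if }u\in B^j.\end{cases}$$
This is a non-empty finite subset of $\Omega-P$. The map $\sigma$ is $L$-equivariant, because $P$ is $L$-invariant and supports are equivariant both in $A/B$ and in $B$. We conclude by Lemma \ref{mean}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take the properties in order.

\begin{itemize}
\item (C). For $n\ge 1$, the point $\omega_{0,2^n}$ is fixed by $a$, so \eqref{action} gives $(a-1)t^{2^n}\delta=b_n$. By Lemma \ref{dense}, $L$ is transitive on the non-zero vectors of $\delta_{\omega_{n,0}}\otimes V_n$, so $b_n$ generates $B_n$. The submodule generated by $\delta$ thus contains $B$, and it clearly maps onto $A/B$.

\item (E). Since $t$ raises the heights of supports by one, it has no finite orbit in $A^j-\{0\}$. So the action on $X^j$ is ergodic.

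Let $g\in F-\{1\}$. We claim that $g$ moves infinitely many points of $\Omega_0$. This is clear if $\eta(g)\neq 0$. Otherwise, write $g$ as a reduced word in the $a_i^{\pm1}$. For every odd $i$ that does not occur in this word, $a_i\omega_{0,0}$ and $ga_i\omega_{0,0}$ are distinct normal forms, which proves the claim. It follows that $(g-1)A$ has infinite image in $A/B$. The fixed points of $g$ in $X$ form the annihilator of $(g-1)A$. This is a closed subgroup of infinite index, hence a null set.

\item (G). The finite set
$$\Phi_n=\{\delta_\omega\otimes v:\ \omega\in P_n,\ v\in V_n-\{0\}\}\subset A-\{0\}$$
is invariant under $a$, and $|t\Phi_n\triangle\Phi_n|=2|\Phi_n|/m_n$. So the normalized indicator functions of the $\Phi_n$ are almost invariant vectors in $\ell^2(A-\{0\})$.

\item (S1). Let $j\le k$, and let
$$Y=\prod_{n\ge 1}(V_n^*)^{jm_n}$$
be the dual of $C^j$. It is an $L$-equivariant quotient of $X^j$, and the compact group $Q$ acts continuously on it.

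We claim that countably many $Q$-orbits cover almost all of $Y$. For all large $n$ we have $j\le k_n$, so $jm_n\le d_n-n$ by \eqref{room}. For these $n$, the linearly independent tuples form a single $\SL(V_n)$-orbit $O_n$ in $(V_n^*)^{jm_n}$. The probability of its complement is at most
$$\sum_{i=0}^{jm_n-1}q^{i-d_n}\le q^{-n}.$$
By the Borel--Cantelli Lemma, almost every point of $Y$ has its $n$th coordinate in $O_n$ for all but finitely many $n$. The $Q$-orbits are products of $\SL(V_n)$-orbits, so such points lie in countably many orbits. This proves the claim. Consequently, the set $\mathcal{K}$ of $Q$-invariant measurable functions $Y\to[0,1]$ is compact for the $L^2$-norm.

Now let $(f_i)$ be a sequence of indicator functions on $X^j$ such that $\|f_i\circ g-f_i\|_2\to 0$ for all $g\in F$. The Fourier transform gives an $L$-invariant decomposition
$$L^2(X^j)=L^2(Y)\oplus\ell^2(A^j-C^j).$$
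The projection $f_i'$ of $f_i$ to $L^2(Y)$ is a conditional expectation, so it takes values in $[0,1]$. By Lemmas \ref{outside} and \ref{mean}(1), we have $\|f_i-f'_i\|_2\to 0$.

By Lemma \ref{dense}, the group $L$ acts on $Y$ through $\Lambda$. M.~Ershov and A.~Jaikin-Zapirain \cite[Theorem~1.1]{EJ} proved that $\EL_r(S)$ has Property~T for every $r\ge 3$ and every finitely generated unital associative ring $S$. So $\Lambda$ has Property~T, and $\|f'_i-f''_i\|_2\to 0$, where $f''_i$ is the projection of $f'_i$ to the $\Lambda$-invariant vectors. By density, these are the $Q$-invariant vectors. Thus $f''_i$ is the average of $f'_i$ over $Q$, and belongs to $\mathcal{K}$.

It follows that $(f_i)$ is relatively compact in $L^2(X^j)$. Each of its limit points is an $F$-invariant indicator function, hence equals $0$ or $1$ by (E). This is strong ergodicity.

\item (S2). Here $k$ is finite. Strong ergodicity passes to quotients, so we can suppose that $j=k+1$. Fix $n$ and a basis of $V_n^*$. For $x\in X$ and $0\le h<m_n$, define $x[h]\in V_n^*$ by $x[h](v)=x(\delta_{\omega_{n,h}}\otimes v)$. Then, whenever both sides are defined,
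$$(ax)[h]=x[h]\circ\rho_n(a)^{-1},\qquad (tx)[h+1]=x[h]\circ\rho_n(t)^{-1}.$$
For a Haar-random point $(x_1,\dots,x_j)$ of $X^j$, the vectors $x_i[h]$ are independent and uniformly distributed. For $0\le h\le n$, let $D_h(x_1,\dots,x_j)$ be the determinant of the $j\ell_n=d_n$ vectors
$$x_1[h],\dots,x_j[h],\ \dots,\ x_1[h+\ell_n-1],\dots,x_j[h+\ell_n-1].$$
Since $\rho_n$ takes values in $\SL(V_n)$, we have $D_h\circ a=D_h$ and $D_{h+1}\circ t=D_h$.

As $q\ge 3$, there is a non-trivial character $\chi$ of $K^\times$. Extend it by $\chi(0)=0$, and put
$$\psi_h=\chi\circ D_h,\qquad f_n=\frac{1}{\sqrt{n}}\sum_{h=1}^n\psi_h.$$
Then $f_n\circ a=f_n$ and $\|f_n\circ t-f_n\|_\infty\le 2/\sqrt{n}$.

Consider a product of functions $\psi_h$ and $\overline{\psi_h}$ in which the largest index $h$ occurs only once. Multiplying $x_1[h+\ell_n-1]$ by $\zeta$ preserves the joint distribution of the vectors, and multiplies the product by $\chi(\zeta)^{\pm1}\neq 1$. So the product has zero integral. The same holds if the smallest index $h$ occurs only once, using $x_1[h]$ instead.

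In particular the $\psi_h$ have zero integral and are pairwise orthogonal. Also $\|\psi_h\|_2^2$ is the probability that a random square matrix over $K$ is invertible, which is at least $1-\sum_{i\ge 1}q^{-i}\ge 1/2$. In the expansion of $\|f_n\|_4^4$, a quadruple of indices contributes only if it splits into two pairs of equal indices, and there are at most $3n^2$ such quadruples. Therefore
$$\int f_n=0,\qquad\|f_n\|_2^2\ge\frac12,\qquad\|f_n\|_4^4\le 3.$$
By Lemma \ref{four}, the action on $X^j$ is not strongly ergodic.

\item (R). Let $r\ge 1$ and $M=2^{r+1}$. The element $t^M$ normalizes $H_0$, so $\langle t^M\rangle$ acts on $\Omega_0$ on the right. The quotient is $\Omega'=F/H'$, where
$$H'=\langle a_0,a_2,\dots,a_{M-2},t^M\rangle.$$
This right action preserves the line and translates it by multiples of $M$. For $n\le r$, whether $h$ is an odd multiple of $2^n$ only depends on $h$ modulo $M$. Hence the projection of $c$ to $B_1\oplus\dots\oplus B_r$ factors through $\Omega'$. So the formulas \eqref{action} make
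$$A_r=K[\Omega']\oplus B_1\oplus\dots\oplus B_r$$
a quotient module of $A$.

Each of the modules $K[\Omega'],B_1,\dots,B_r$ is induced from a finite-dimensional representation of a finitely generated subgroup, and so is finitely presented. Being an extension of such modules, $A_r$ is finitely presented too.

Distinct points of $\Omega_0$ with the same image in $\Omega'$ have heights differing by at least $M$. So a given non-zero $u\in A$ survives in $A_r$ for large $r$. By Lemma \ref{hall}, it survives in a finite quotient module $D$, hence in the finite group $\GL(D)\ltimes D$. The elements of $F\ltimes A$ outside $A$ survive in finite quotients of $F$.

\item (H). The argument is a percolation variant of the one used for wreath products in \cite{CSV}. Consider the Cayley tree of $F$, with edges $\{g,ga\}$ and $\{g,gt\}$. Fix an integer $M\ge 2$ and choose $\theta\in\Z/M\Z$ uniformly at random. Delete all edges $\{g,gt\}$ with $\eta(g)\equiv\theta$ modulo $M$. In addition, delete each edge independently with probability $1/M$. The law of the remaining graph is invariant under left translations. Let $\CC(g)$ be the component of $g$ in this graph, and let $W(g)\subset A$ be the linear span of $\{g'\delta:g'\in\CC(g)\}$.

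Write the elements of $G=F\ltimes A$ as pairs $(u,g)$, with the product $(u,g)(u',g')=(u+gu',gg')$. Declare that
$$(u,g)\sim(u',g')\quad\text{if}\quad\CC(g)=\CC(g')\ \text{ and }\ u-u'\in W(g).$$
This is a random equivalence relation on $G$, whose law is invariant under left translations. The indicator function of an equivalence relation is a positive definite kernel. Hence
$$\varphi_M(u,g)=\mathrm{Prob}\big(g\in\CC(1)\text{ and }u\in W(1)\big)$$
is a positive definite function on $G$. The probability that $\CC(1)$ contains a given ball tends to $1$ as $M\to\infty$. By (C), it follows that $\varphi_M\to 1$ pointwise.

It remains to show that $\varphi_M$ vanishes at infinity, for fixed $M$. We have $\varphi_M(u,g)\le(1-1/M)^{|g|}$, so it is enough to prove that $\mathrm{Prob}(u\in W(1))\to 0$ as $u\to\infty$ in $A$.

Let $g\in\CC(1)$, written as a reduced word $s_1\cdots s_r$. Its prefixes $g_i=s_1\cdots s_i$ also lie in $\CC(1)$. Applying \eqref{action} one letter at a time gives
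$$g\delta=\delta_{gH_0}+\sum_{s_i=a}g_{i-1}\,c(g_i^{-1}gH_0)-\sum_{s_i=a^{-1}}g_i\,c(g_{i-1}^{-1}gH_0).$$
The heights of two points of $\CC(1)$ differ by less than $M$. So the only non-zero values of $c$ in this formula are vectors $b_n$ with $2^n<M$. We deduce that if $u\in W(1)$, then every $\omega\in\Supp(u)$ lies in $\Omega_0\cup\dots\cup\Omega_M$ and, viewed as a coset in $F$, meets $\CC(1)$. In particular $|\eta(\omega)|<M$.

Suppose that $\omega\in\Omega_n$ is at distance $r$ from the line. A reduced word representing an element of the coset $\omega$, read from right to left, traces a path without backtracking from $\omega_{n,0}$ to $\omega$ in the Schreier graph. After its last visit to the line, this path runs in a tree, so its last $r$ edges form the geodesic from the line to $\omega$. Thus all elements of the coset $\omega$ have the same prefix of length $r$. The probability that $\omega$ meets $\CC(1)$ is therefore at most $(1-1/M)^r$.

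In each $\Omega_n$, only finitely many points satisfy given bounds on $|\eta|$ and on the distance to the line. So for every $\eps>0$ there is a finite subset of $\Omega$ containing the support of every $u$ such that $\mathrm{Prob}(u\in W(1))\ge\eps$. As $K$ is finite, there are only finitely many such $u$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{coq}]
View $A$ as a $\Gamma$-module and put $A'=A\oplus K[\Gamma]$. Its dual is $X'=X\times K^\Gamma$. The action on $X'$ is essentially free, because the Bernoulli shift on $K^\Gamma$ is. Since $X$ is a quotient of $X'$, there is no spectral gap, and $(X')^j$ is not strongly ergodic for $j>k$.

Let $j\le k$. Map each element of $(A')^j-A^j$ to the support of its component in $K[\Gamma]^j$. As $\Gamma$ is not amenable, Lemma \ref{mean}(2) shows that $(A')^j-A^j$ has no invariant mean. By Lemma \ref{mean}(1), any almost invariant sequence of indicator functions on $(X')^j$ is asymptotic in $L^2$ to its conditional expectation on $X^j$. The latter is asymptotically constant, by (S1) and Lemma \ref{four}. So $(X')^j$ is strongly ergodic.
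\end{proof}

\begin{proof}[Proof of Corollary \ref{coe}]
Take $K=\Z/3\Z$, $k=1$ and $G=F\ltimes A$. By (C), this group is generated by $a$, $t$ and $\delta$. By (R) and (H), it is residually finite and has the Haagerup Property. It is ICC, because $F$ is ICC and has no finite orbit in $A-\{0\}$. By (G), there is an $F$-invariant mean on $A-\{0\}$. Since $A$ is abelian, this mean is invariant under conjugation by $G$, so $G$ is inner amenable.

The absence of Property Gamma follows by an argument of M.~Choda \cite{Cho}. Suppose that $(w_n)$ is an asymptotically central sequence of unitaries of trace zero in $L(G)$. As vectors of $\ell^2(G)$, they are almost invariant under conjugation by $F$. The set $G-A$ maps equivariantly to $F-\{1\}$, which has no conjugation-invariant mean \cite{Eff}. By Lemma \ref{mean}(1), we get $\|w_n-f_n\|_2\to 0$, where $f_n$ is the conditional expectation of $w_n$ on $L(A)=L^\infty(X)$. The functions $f_n$ are bounded by $1$, have zero integral, are almost invariant, and satisfy $\|f_n\|_2\to 1$. This contradicts (S1) and Lemma \ref{four}.
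\end{proof}

\begin{proof}[Proof of Corollary \ref{cot}]
Take $K=\Z/3\Z$, $k=2$ and $A'=A^2$. Choose bases $(y_i)_{i\ge 0}$ of $K[\Omega_0]$ and $(z_i)_{i\ge 0}$ of $B$. Make $A$ a left $R$-module by setting
$$\alpha y_i=y_{i+1},\qquad\beta y_i=z_i,\qquad\alpha z_i=\beta z_i=0.$$
It is generated by $y_0$, so $A'$ is an $\EL_2(R)$-equivariant quotient of $R^2$. Let $F_6$ be the free group of rank six, and let it act on $A'$ through the matrices $e_{1,2}(r)$ and $e_{2,1}(r)$, for $r\in\{1,\alpha,\beta\}$. Denote by $\Delta\subset\EL_2(R)$ the group that these matrices generate, and put $\Gamma=F*F_6$.

Kassabov \cite{Kas} proved that the pair $(\Delta\ltimes R^2,R^2)$ has Property~T: these six matrices and the two standard basis vectors of $R^2$ form a relative Kazhdan set (see also \cite[Appendix~A]{EJ}). Passing to a quotient, $(\Delta\ltimes A',A')$ has Property~T. By \cite[Corollary~2]{CT}, for a semidirect product with an abelian group, this property is unchanged when the acting group is replaced by a countable group mapping onto it. So $(F_6\ltimes A',A')$ has Property~T, and hence so does $(\Gamma\ltimes A',A')$.

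The action of $\Gamma$ on $X^2$ is strongly ergodic, since that of its subgroup $F$ is. Finally, the finite sets
$$\{(\delta_\omega\otimes v,\ \delta_\omega\otimes v'):\ \omega\in P_n,\ (v,v')\in V_n^2-\{0\}\}\subset A'-\{0\}$$
are invariant under $a$ and under $F_6$, and almost invariant under $t$. So there is no spectral gap.
\end{proof}

\end{document}
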